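\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Mc{$\widetilde{\mathfrak M}_c$}
\def\U{\mathcal U}
\def\B{\mathcal B}
\def\F{\mathbb F}
\def\Alt{\mathrm{Alt}}
\def\SL{\mathrm{SL}}

\begin{document}

\title[Soluble subgroups of pseudofinite groups]{Soluble Subgroups of Finite-Dimensional Pseudofinite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming no chain condition, we describe the semisimple quotient of a pseudofinite group of finite integer dimension $n$, up to dimension zero. It follows that such a group has a definable pseudosoluble subgroup of dimension at least $f(n)$, for an explicit function with $f(2)=2$ and $f(n)=n/2+\sqrt{n/8}+O(n^{1/4})$. In an \Mc-group this subgroup is soluble. The bound is optimal for every $n$.
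\end{abstract}

\maketitle

\section*{Introduction}
Wagner \cite[Corollary 5.2]{Wa} showed that a pseudofinite group of integer dimension $2$ with strong fibration has a definable soluble subgroup of dimension $2$, provided all its definable sections satisfy the chain condition \Mc\ on centralisers. This extended a theorem of Elwes, Jaligot, Macpherson and Ryten \cite{EJMR} on groups of $SU$-rank $2$. Karhum\"aki and Wagner \cite{KW} have since treated dimension at most $3$ without the classification of the finite simple groups, for fine and additive dimensions, where \Mc\ holds automatically. Hempel and Karhum\"aki \cite{HK} proved that a pseudofinite \Mc-group has soluble radical, and asked whether the quotient by the radical is again \Mc.

Here we treat all finite dimensions, and analyse the quotient by the radical with no chain condition at all. Its socle may then have unboundedly many simple factors, of unbounded rank, permuted by an arbitrary group. We show that integrality of the dimension forces everything to have dimension zero, except for products of groups of Lie type of bounded rank (Theorem~\ref{structure}). Consequently a group of dimension $n$ has a definable subgroup of dimension at least $f(n)>n/2$ which is soluble modulo the radical, and $f(n)$ is best possible for every $n$ (Theorem~\ref{main}). We use the classification throughout.

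By \cite{HK} this subgroup is soluble when the group itself is \Mc; nothing is required of its sections. Without a chain condition we only prove that it is \emph{pseudosoluble}, that is, an ultraproduct of finite soluble groups. Whether it can always be chosen soluble remains open; Proposition~\ref{fitting} is a partial result.

\section{Dimension}
\begin{definition}[\cite{Wa}]
An \emph{integer dimension} on a theory assigns to every interpretable set a value in $\mathbb Z\cup\{\pm\infty\}$, depending only on the type of its parameters, such that:
\begin{itemize}
\item non-empty finite sets have dimension $0$, and $\dim(\emptyset)=-\infty$;
\item $\dim(X\cup Y)=\max\{\dim(X),\dim(Y)\}$;
\item if all fibres of an interpretable map $X\to Y$ have dimension at least $d$, then $\dim(X)\ge\dim(Y)+d$.
\end{itemize}
It has \emph{strong fibration} if equality holds whenever all fibres have dimension exactly $d$. A set of dimension $0$ is \emph{negligible}; it may be infinite. A subgroup is \emph{wide} if it has the same dimension as the ambient group.
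\end{definition}

Throughout, $G$ is a pseudofinite group interpretable in a theory with an integer dimension and strong fibration, and $\dim(G)=n<\infty$. By the Keisler--Shelah theorem we may pass to an elementary extension and assume that, as a pure group, $G=\prod_\U G_i$ with the $G_i$ finite. \emph{Definable} will mean interpretable with parameters in the pure group $G$. So definable sets are internal and finite-dimensional. We apply results on finite groups to internal objects by \L o\'s' theorem, and \emph{bounded} means bounded independently of $i$.

\begin{lemma}\label{basic}
Let $X,Y$ be definable sets, and $L\le H$ definable groups.
\begin{enumerate}
\item If there is a definable injection $X\to Y$ or a definable surjection $Y\to X$, then $\dim(X)\le\dim(Y)$.
\item $\dim(X\times Y)=\dim(X)+\dim(Y)$, and $\dim(H)=\dim(L)+\dim(H/L)$.
\item If $k>\dim(H)$ and some $k$ conjugates of $L$ generate their direct product, then $L$ is negligible.
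\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from the three axioms, and (2) from strong fibration. In (3) we have $k\dim(L)\le\dim(H)<k$.
\end{proof}

\begin{definition}
A definable set $X$ is \emph{monadic} if its internal subsets are uniformly definable. In that case, for each positive integer $j$ the set $j^X$ of internal colourings of $X$ with $j$ colours is definable.
\end{definition}

\begin{lemma}\label{monadic}
If $X$ is monadic, then $j^X$ is negligible for all $j$.
\end{lemma}
\begin{proof}
Put $d_j=\dim(j^X)$. By Lemma~\ref{basic} we have $d_{jl}=d_j+d_l$, and $d_j\le d_l$ for $j\le l$. So $2^a\le3^b$ implies $ad_2\le bd_3$, and $2^a\ge 3^b$ implies $ad_2\ge bd_3$. If $d_2>0$, this gives $d_3/d_2=\log_23$, which is irrational. Hence $d_2=0$, and $d_j\le jd_2=0$.
\end{proof}

\section{Finite groups}
\begin{fact}\label{gen}
\begin{enumerate}
\item \cite{LM} If a non-cyclic finite group $K$ has a unique minimal normal subgroup $N$, and $K/N$ is $2$-generated, then so is $K$. In particular, finite simple groups are $2$-generated.
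\item \cite{Ga} If $K$ is a finite $2$-generated group and $N$ is normal in $K$, every generating pair of $K/N$ lifts to a generating pair of $K$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{centraliser}
Every finite group $H$ has elements $a,b$ such that $C_H(a,b)$ is soluble.
\end{lemma}
\begin{proof}
We use induction on $|H|$. Let $N$ be a minimal normal subgroup, and choose $a,b$ whose images have soluble centraliser in $H/N$. If $N$ is abelian we are done.

Otherwise put $K=\langle a,b\rangle N$, and write $N=N_1\times\dots\times N_s$ with each $N_j$ minimal normal in $K$. The group $K/C_K(N_j)$ has the image of $N_j$ as its unique minimal normal subgroup, and is generated modulo this subgroup by $a$ and $b$. By Fact~\ref{gen} we can multiply $a$ and $b$ by elements of $N_j$ so that they generate $K/C_K(N_j)$. This does not change their action on the other factors, so we can do it for all $j$. Then $C_N(a,b)=1$, and $C_H(a,b)$ embeds into a soluble group.
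\end{proof}

\begin{fact}[\cite{CNS}]\label{cns}
With finitely many exceptions, a finite primitive permutation group not containing the alternating group has a subset of its domain with trivial stabiliser.
\end{fact}

Fix an integer $\kappa\ge12$ exceeding the degrees of the exceptions. Let $H$ be a permutation group on a finite set $X$. In each orbit choose a maximal chain of block systems, running from the orbit itself down to the singletons, and call the blocks \emph{nodes}. A node $u$ which is not a singleton splits into $m_u\ge2$ \emph{children} of some common size $b_u$, and its stabiliser $H_u$ permutes them primitively. We call $u$ \emph{giant} if $m_u\ge\kappa b_u$ and $H_u$ induces at least the alternating group on the children, and \emph{ordinary} otherwise. By Fact~\ref{cns}, the children of an ordinary node $u$ can be divided into at most $\kappa b_u$ classes so that any element preserving each class stabilises every child.

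The next lemma adapts a method used by Seress \cite{Se} and by Duyan, Halasi and Mar\'oti \cite{DHM} to bound distinguishing numbers.

\begin{lemma}\label{colour}
There is a colouring of $X$ with $4\kappa^2$ colours such that, if $h\in H$ preserves the colouring and stabilises an ordinary node, then $h$ stabilises all children of that node.
\end{lemma}
\begin{proof}
Call a colouring of a node $u$ \emph{good} if the conclusion holds for all $h\in H_u$ preserving it and all ordinary nodes contained in $u$. It suffices to show that every node $u$ has $4\kappa^2|u|^2$ good colourings which are pairwise inequivalent under $H_u$. This is clear for singletons.

Let $u$ have $m$ children of size $b$. Inductively choose $t=4\kappa^2b^2$ inequivalent good colourings of one child, and transport them to the other children by elements of $H_u$. Any assignment of one of these $t$ \emph{types} to each child gives a colouring of $u$ which satisfies the condition at all nodes properly contained in $u$. An element carrying one such colouring to another must respect types. We need $tm^2$ inequivalent good colourings.

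Suppose $u$ is ordinary. Divide the types into $\kappa b$ groups of size $4\kappa b$, and use a different group for each class of children. An element of $H_u$ carrying one of the resulting colourings to another preserves the classes, and so stabilises every child. Thus these colourings are good and inequivalent. Their number is $(4\kappa b)^m\ge 4^{m-1}t\ge tm^2$.

Suppose $u$ is giant. Then every assignment is good, and different multisets of types give inequivalent colourings. Use three fixed types for fewer than $m$ children in all, and a single further type for the remaining children. As $m\ge12$, this gives $(t-3)\binom{m+2}3\ge tm^3/12\ge tm^2$ multisets.
\end{proof}

\section{Dimensional permutation groups}
In this section $H$ is a definable group acting definably and faithfully, on the right, on a monadic set $X$. By Lemma~\ref{monadic}, the stabiliser of finitely many internal subsets of $X$ is wide. We write $H_{(Y)}$ for the pointwise stabiliser of $Y$.

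\begin{lemma}\label{solperm}
If $H$ has a negligible definable normal subgroup $M$ with $H/M$ pseudosoluble, then $H$ is negligible.
\end{lemma}
\begin{proof}
By Lemma~\ref{centraliser} there are $a,b\in M$ with $C_M(a,b)$ pseudosoluble. Then $L=C_H(a,b)$ is pseudosoluble, and it is wide since $H/L$ definably embeds into $M^2$. The action of $L$ has no giant nodes. So the colouring given by Lemma~\ref{colour} has trivial stabiliser in $L$, and $L$ is negligible.
\end{proof}

\begin{proposition}\label{perm}
A definable group acting definably and faithfully on a monadic set is negligible.
\end{proposition}
\begin{proof}
Fix $k>\dim(H)$, and take $\kappa\ge2k$. Choose internally a system of nodes for $H$ and a colouring $\chi$ as in Lemma~\ref{colour}.

Any internal $H$-invariant partition of $X$ into nodes is definable. Indeed, let $V$ be an internal set containing exactly one class from each orbit. Then $y$ and $y'$ lie in the same class if and only if they lie in the same orbit and $yh,y'h\in V$ for some $h\in H$. The set of classes is again monadic.

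Among the internal $H$-invariant partitions into nodes all of whose classes are stabilised by $H_\chi$, let $\Delta$ have the largest number of classes. (The partition into orbits is one of them.) Let $H_0$ be the kernel of the action on $\Delta$. It contains $H_\chi$, so it is wide. From now on $u,u'$ denote classes of $\Delta$ which are not singletons, and $\B$ is the set of their children.

Every $u$ is giant, and $H_0$ acts non-trivially on its children. Otherwise $H_\chi$ would stabilise the children of all translates of $u$, by Lemma~\ref{colour} or by normality of $H_0$, and we could refine $\Delta$. Being normal in $H_u$, the group $H_0$ therefore induces at least the alternating group on the children of $u$.

Let $N$ be the kernel of the action of $H_0$ on $\B$, and put $\bar H=H_0/N$. The derived subgroup $\bar H'$ is a subdirect product of alternating groups of degree at least $12$. By Scott's lemma \cite[p.~328]{Sc} it is a direct product of diagonal subgroups. For any two nodes involved in the same diagonal factor there is a unique $\bar H'$-equivariant bijection between their sets of children, and by uniqueness it is $\bar H$-equivariant. Identifying children along these bijections, we obtain an internal $\bar H$-set $\Omega=\bigsqcup_\lambda\Omega_\lambda$ and an equivariant map $\B\to\Omega$ with the following properties:
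\begin{itemize}
\item the children of each $u$ are mapped bijectively onto some $\Omega_\lambda$;
\item $\prod_\lambda\Alt(\Omega_\lambda)\le\bar H\le\prod_\lambda\mathrm{Sym}(\Omega_\lambda)$.
\end{itemize}
Divide each $\Omega_\lambda$ into $2k$ parts of size at most $|\Omega_\lambda|/k$. For $j<2k$ let $Y_j\subseteq X$ be the union of the children mapped into a $j$-th part. Then each $Y_j$ has $k$ pairwise disjoint translates under $H_0$.

\begin{claim}\label{top}
$\bar H$ is negligible.
\end{claim}
\begin{proof}[Proof of Claim]
The subgroup $\bar L$ stabilising all the $Y_j$ is wide in $\bar H$. Let $\bar M_j$ consist of the elements of $\bar H$ which stabilise every child outside $Y_j$. It has $k$ conjugates with disjoint supports, so it is negligible by Lemma~\ref{basic}(3). The product $\bar M$ of the $\bar M_j$ is negligible and normal in $\bar L$. It contains the product of the alternating groups of all the parts, so $\bar L/\bar M$ is abelian. Now apply Lemma~\ref{solperm} to the action of $\bar L$ on $\B$.
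\end{proof}

\begin{claim}\label{code}
If an internal set $Z$ is the union of one child $B_u$ of each $u$, then $N/N_{(Z)}$ is negligible.
\end{claim}
\begin{proof}[Proof of Claim]
Choose $\sigma\in H_0$ acting on each $\Omega_\lambda$ as a single cycle, or as two cycles of equal length. As $m_u/2\ge b_u$, the children $B_u\sigma^l$ for $l<b_u$ are distinct. Enumerate $B_u=\{x_{u,l}:l<b_u\}$ internally, and let $W$ be the set of all points $x_{u,l}\sigma^l$.

For $y\in B_u\sigma^l$ with $l<b_u$, put $p(y)=y\sigma^{-l}$. The map $p$ is definable: $p(y)$ is the only point of $Z$ in the smallest internal set which contains $y$, and contains $z\sigma^{-1}$ whenever it contains $z\notin Z$. So for $g\in N$ the set
\begin{align*}
W_g&=\{y: p(y)=p(w)g\text{ for some $w\in W$ in the same child as $y$}\}\\
&=\{x_{u,l}\,g\,\sigma^l: u\text{ as above},\ l<b_u\}
\end{align*}
is definable uniformly in $g$. It determines the restriction of $g$ to $Z$, and depends only on that restriction. Hence $N/N_{(Z)}$ definably embeds into $2^X$.
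\end{proof}

Now let $Z$ be an internal union of \emph{two} children of each $u$. By Claim~\ref{code}, applied twice, $N/N_{(Z)}$ is negligible. Let $M_j$ be the group of elements of $N$ supported in $Y_j$. It is normal in $N$, and negligible by Lemma~\ref{basic}(3). Let $M$ be the product of the $M_j$.

\begin{claim}\label{local}
$N_{(Z)}M/M$ is pseudosoluble.
\end{claim}
\begin{proof}[Proof of Claim]
We argue in the finite factors of the ultraproduct. Let $\mathcal C$ be the set of centralisers in $N$ of non-abelian chief factors of $N$. It is permuted by $H_0$. For $C\in\mathcal C$, the quotient $N/C$ has a unique minimal normal subgroup, which is non-abelian. So if $C$ contains an intersection of normal subgroups of $N$, it contains one of them.

Say that a child $B\in\B$ \emph{sees} $C$ if $N_{(B)}\le C$. A child of size $b$ sees fewer than $b$ members of $\mathcal C$. Indeed, each of these is the centraliser of a non-abelian factor in a fixed chief series of $N/N_{(B)}$; such factors have even order, and $2^b$ does not divide $b!$.

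If the claim fails, there is a non-abelian chief factor between $M$ and $N_{(Z)}M$. Its centraliser $C$ contains $M$ but not $N_{(Z)}$. Since $M_j$ is the intersection of the groups $N_{(B)}$ for $B\not\subseteq Y_j$, some child outside $Y_j$ sees $C$. This holds for every $j$, so there are children $B\subset u$ and $B'\subset u'$ which see $C$ and have distinct images $\omega,\omega'\in\Omega$. By symmetry assume $m_u\ge m_{u'}$, and let $\omega\in\Omega_\lambda$.

Let $Q$ be the stabiliser of $B'$ in $H_0$. All $Q$-conjugates of $C$ are seen by $B'$, so
$$|Q:N_Q(C)|<b_{u'}\le m_{u'}/12<m_u-1.$$
Now $Q$ induces the alternating or the symmetric group on $\Omega_\lambda\setminus\{\omega'\}$, a set of size at least $m_u-1$. A subgroup of index less than the degree contains the alternating group. Hence $N_Q(C)$ is transitive on this set, which contains $\omega$. It follows that all but at most one of the children of $u$ see $C$. One of those which do is contained in $Z$, so $N_{(Z)}\le C$, a contradiction.
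\end{proof}

By Claim~\ref{local} and Lemma~\ref{solperm}, the group $N_{(Z)}M$ is negligible. Hence so is $N$, and $\dim(H)=\dim(H_0)=\dim(N)+\dim(\bar H)=0$.
\end{proof}

\section{Semisimple groups}
\begin{fact}[Wilson \cite{Wi}]\label{radical}
A single parameter-free formula defines the soluble radical in every finite group.
\end{fact}

Let $R$ be the subgroup of $G$ defined by this formula. We call it the \emph{radical} of $G$; it is pseudosoluble. Put $\bar G=G/R$. The \emph{socle} $\Sigma$ of $\bar G$ is the ultraproduct of the socles of its finite factors. It is the internal direct product of the non-abelian simple \emph{components} $S_x$, for $x$ in an internal set $X$, and $C_{\bar G}(\Sigma)=1$.

\begin{fact}[\cite{GLPS,Li}]\label{lns}
There is a constant $c$ such that, if $A$ is a subset of a non-abelian finite simple group $S$ with $|A|\ge2$, and $m\ge c\log|S|/\log|A|$, then $S$ is a product of $m$ conjugates of $A$.
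\end{fact}

\begin{fact}[Ryten \cite{Ry}, see also \cite{Ma}]\label{ryten}
With finitely many exceptions, the finite simple groups $\tau(q)$ of a fixed Lie type $\tau$ are uniformly bi-interpretable, over parameters, with the fields $\F_q$. For Suzuki and Ree groups, where $q=p^{2l+1}$, the field is expanded by the automorphism $y\mapsto y^{p^l}$.
\end{fact}

Uniform definability of components is due to Wilson \cite{Wi2}. We include a short argument for the case we need.

\begin{lemma}\label{socle}
The components form a definable family. The socle $\Sigma$ and its projections to the components are uniformly definable, and $X$ is monadic.
\end{lemma}
\begin{proof}
We work in a finite factor of $\bar G$. Let $S=\langle a,b\rangle$ be a component. As $S$ embeds into $a^S\times b^S$, we may assume $|a^S|\ge|S|^{1/2}$. The double centraliser $A=C(C(a,b))$ contains $S$. It centralises the other components, and so normalises $S$. By Fact~\ref{lns} we have $S=(a^A)^m$ for an absolute constant $m$.

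Consider all non-trivial subgroups of the form $(a^{C(C(a,b))})^m$ which commute with their other conjugates. Each of them is subnormal, and hence contains a component. So the components are the minimal members of this definable family.

An element lies in $\Sigma$ if and only if it lies in $S_x\,C(S_x)$ for every $x$, and this decomposition defines the projections. Finally, every internal subset of $X$ is the support of an element of $\Sigma$.
\end{proof}

Let $Y\subseteq X$ be internal. Call an internal family $(D_x)_{x\in Y}$ \emph{uniform} if each $D_x$ is a subset of a fixed power of $S_x$, or a quotient of such a subset, given by fixed formulas from $x$ and a tuple in $S_x$ of bounded length. These tuples are the projections of a single tuple in $\Sigma$. So the set $[D]$ of internal choice functions for the family is definable. In the same way, a uniform family of injections or surjections induces a definable injection or surjection. If the $D_x$ have bounded size, then $[D]$ embeds into some $j^X$ and is negligible by Lemma~\ref{monadic}.

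\begin{lemma}\label{large}
There is $r_0$, depending only on $n$, such that $[S]$ is negligible whenever every $S_x$ with $x\in Y$ is alternating of degree at least $r_0$ or classical of rank at least $r_0$.
\end{lemma}
\begin{proof}
Put $k=n+1$, and drop the index $x$. If $r_0$ is large, $S$ contains $k$ pairwise commuting conjugates $L_1,\dots,L_k$ of a quasisimple group, with $|L_1/Z(L_1)|\ge|S|^\varepsilon$ for some $\varepsilon>0$ depending only on $k$. In $\Alt(m)$ take alternating groups on disjoint sets of size $\lfloor m/k\rfloor$. A classical group contains the image of a group $\SL_w$, where $w$ is the dimension of the natural module in the linear case and its Witt index otherwise; take block diagonal copies of $\SL_{\lfloor w/k\rfloor}$. Write $L_1=\langle a,b\rangle$, with $|a^{L_1}|\ge|S|^{\varepsilon/2}$.

The groups $A_j=C_S(C_S(L_j))$ contain the $L_j$. They are conjugate, pairwise commuting, and uniformly definable from two generators. The kernel of the product map $A_1\times\dots\times A_k\to S$ lies in $\prod_jZ(A_j)$. Hence $k\dim[A_1/Z(A_1)]\le\dim[S]\le n$. So $[A_1/Z(A_1)]$ is negligible, and so is its image $[a^{A_1}]$. By Fact~\ref{lns}, $S$ is a product of a bounded number of conjugates of $a^{A_1}$. Thus $[S]$ is negligible.
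\end{proof}

\begin{definition}\label{pairs}
To each Lie type $\tau$ we attach a pair $(\delta,r)$. For Chevalley and Steinberg groups these are the dimension and the rank of the corresponding simple algebraic group. For ${}^2B_2$, ${}^2G_2$ and ${}^2F_4$ they are $(5,1)$, $(7,1)$ and $(26,2)$. We put $\nu=(\delta-r)/2$.
\end{definition}

So $|\tau(q)|/q^\delta$ lies between two positive constants, and a Sylow subgroup in the defining characteristic has order $q^\nu$. For the structure of these groups we refer to \cite{Ca}.

Let $K$ be the kernel of the action of $\bar G$ on $X$. Choose internally a generating pair $t_x$ for each $S_x$, and let $O_x$ be the set of $S_x$-orbits on $t_x^K$. This is a uniform family, and $|O_x|\le|\mathrm{Out}(S_x)|$.

\begin{lemma}\label{type}
Suppose $S_x\cong\tau(q_x)$ for all $x\in Y$, where $\tau$ is fixed and the $q_x$ exceed a suitable constant depending on $\tau$ and $n$. Then there is an integer $d\ge0$ such that:
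\begin{enumerate}
\item $\dim[S]=\delta d$;
\item $[S]$ has a definable soluble subgroup of dimension $\frac12(\delta+r)d$;
\item $[O]$ is negligible.
\end{enumerate}
\end{lemma}
\begin{proof}
We again drop the index $x$. By Fact~\ref{ryten} the fields $F=\F_q$ form a uniform family, and we can uniformly identify $S$ with its standard matrix form, a subset of some $F^m$. Put $d=\dim[F]$.

Let $B=U\rtimes T$ be the standard Borel subgroup. Its derived length is bounded. The root subgroups give a uniform bijection between $U$ and $F^\nu$, so $\dim[U]=\nu d$. The torus $T$ is uniformly a quotient, by a subgroup of bounded order, of a product of groups $\F_{q^j}^\times$ whose exponents $j$ sum to $r$. There are uniform injections $\F_{q^j}^\times\to F^j\to\F_{q^j}^\times\times\{0,1\}$, so $\dim[\F_{q^j}^\times]=jd$. Hence $\dim[T]=rd$ and $\dim[B]=(\nu+r)d$, which proves (2).

By the Bruhat decomposition, $U$ has a bounded number of orbits on $S/B$, one of which is regular. So $\dim[S/B]=\nu d$ and $\dim[S]=(2\nu+r)d$. This proves (1), and shows $d\le n$.

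For (3) put $k=3n+1$ and $E=(t^K)^k\subseteq F^{2km}$. The natural map $E\to O^k$ has $O((\log q)^k)$ fibres, each of size $|S|^k$. Let $\varphi:F^{2km}\to F^{k\delta-1}$ be a uniformly random affine map, and put $E'=E\cap\varphi^{-1}(0)$. The events $\varphi(y)=0$ are pairwise independent, and the expected number of points of $E'$ in any given fibre is of order $q$. By Chebyshev's inequality, $E'$ misses that fibre with probability $O(1/q)$. Moreover, the expected size of $E'$ is $O(q(\log q)^k)$.

So for large $q$ we can choose $\varphi$ such that $E'$ meets every fibre and $|E'|\le q^{4/3}$. As $|E'|^2<q^3$, some linear map $F^{2km}\to F^3$ is injective on $E'$. Both maps are given by a bounded number of parameters. Thus $O^k$ is uniformly the image of a subset of $F^3$, and $k\dim[O]\le3d<k$.
\end{proof}

\begin{theorem}\label{structure}
Let $G$ be a pseudofinite group of finite integer dimension $n$ with strong fibration, and $R$ its radical. Then the socle of $G/R$ is definable and wide. It is a direct product $\Sigma_0\times\Sigma_1\times\dots\times\Sigma_s$ of definable normal subgroups of $G/R$, where $\Sigma_0$ is negligible and the following holds for $1\le j\le s$.

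The group $\Sigma_j$ is an ultraproduct of direct products of finite simple groups of a single Lie type, with pair $(\delta_j,r_j)$. For some integer $d_j\ge1$ it has dimension $\delta_jd_j$, and contains a definable soluble subgroup of dimension $\frac12(\delta_j+r_j)d_j$. In particular,
$$n=\dim(R)+\sum_{j=1}^s\delta_jd_j.$$
\end{theorem}
\begin{proof}
By the classification we can divide $X$, according to the isomorphism type of the components, into finitely many internal sets: one to which Lemma~\ref{large} applies, one whose components have bounded order, and some to which Lemma~\ref{type} applies. Let $X_0$ be the union of the first two sets and of those others for which $d=0$. Let $X_1,\dots,X_s$ be the remaining sets, and let $\Sigma_j$ be the product of the components indexed by $X_j$. These groups have the stated properties.

It remains to show that $\bar G/\Sigma$ is negligible. The group $\bar G/K$ acts faithfully on the monadic set $X$, so it is negligible by Proposition~\ref{perm}. Since $C_{\bar G}(\Sigma)=1$, sending $g\in K$ to the family of the $S_x$-orbits of the $t_x^g$ defines an injection of $K/\Sigma$ into $[O]$, taken over all of $X$. Over $X_0$ the set $[O]$ is an image of a subset of $\Sigma_0\times\Sigma_0$, and over the other $X_j$ it is negligible by Lemma~\ref{type}(3). Hence $K/\Sigma$ is negligible.
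\end{proof}

\section{Pseudofinite groups of integer dimension $n$}
Recall that a group is \Mc\ if, for some $m$, it has no elements $g_1,\dots,g_m$ such that each $C(g_1,\dots,g_j)$ has index at least $m$ in $C(g_1,\dots,g_{j-1})$.

\begin{fact}[{\cite[Theorem 3.3 and Section 2.3]{HK}}]\label{hk}
In a pseudofinite \Mc-group, the subgroup defined by the formula of Fact~\ref{radical} is soluble.
\end{fact}

\begin{definition}
Let $f(n)$ be the least value of $\frac12\sum_j(\delta_j+r_j)$ subject to $\sum_j\delta_j=n$, where each $(\delta_j,r_j)$ is either $(1,1)$ or the pair of a Lie type, and repetitions are allowed.
\end{definition}

\begin{remark}
Clearly $f(n)>n/2$ for $n\ge1$. The first values are:
$$\begin{array}{c|cccccccccccccc}
n&1&2&3&4&5&6&7&8&9&10&11&12&13&14\\\hline
f(n)&1&2&2&3&3&4&4&5&6&6&7&7&8&8
\end{array}$$
Every pair satisfies $\delta\le2r^2+15r$, whence $\sum_jr_j\ge\sqrt{n/2}-4$. Conversely, choosing greedily two of the pairs $(2r^2+r,r)$, and then copies of $(1,1)$, gives $\sum_jr_j\le\sqrt{n/2}+O(n^{1/4})$. Hence
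$$f(n)=n/2+\sqrt{n/8}+O(n^{1/4}).$$
\end{remark}

\begin{theorem}\label{main}
Let $G$ be a pseudofinite group of finite integer dimension $n$ with strong fibration, and $R$ its radical.
\begin{enumerate}
\item $G$ has a definable subgroup $P\ge R$ such that $P/R$ is soluble and $\dim(P)\ge f(n)$. In particular, $P$ is pseudosoluble.
\item If $G$ is an \Mc-group, then $P$ is soluble.
\item For every $n\ge1$ there is a pseudofinite group of $SU$-rank $n$ in a supersimple theory, all of whose definable pseudosoluble subgroups have $SU$-rank at most $f(n)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $P$ be the preimage in $G$ of the product of the soluble subgroups given by Theorem~\ref{structure}. Then
$$\dim(P)=\dim(R)+\frac12\sum_{j=1}^s(\delta_j+r_j)d_j\ge f(n),$$
as we see by taking $\dim(R)$ copies of $(1,1)$ and $d_j$ copies of $(\delta_j,r_j)$. This proves (1), and (2) follows from Fact~\ref{hk}.

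For (3), note first that a soluble subgroup of $\tau(q)$, in characteristic $p$, has order $O(q^{\nu+r})$. By Mal'cev's theorem \cite[Theorem 3.6]{We} it has a subgroup of bounded index which is triangularisable over $\bar\F_p$. This subgroup is a semidirect product of a $p$-group and an abelian $p'$-group. The former has order at most $q^\nu$. The latter normalises a maximal torus stable under the Steinberg endomorphism \cite[II.5.16]{SS}, and so has order $O(q^r)$.

Now choose pairs $(\delta_j,r_j)$ attaining $f(n)$. Let $H_j$ be an infinite ultraproduct of groups of the corresponding type, or of additive groups of finite fields if the pair is $(1,1)$. Consider $G=\prod_jH_j$ in the disjoint union of the underlying (difference) fields. Each of these is supersimple of $SU$-rank $1$, and in each of them a definable set of $SU$-rank $e$ has size of order $q^e$ in the finite factors \cite{CDM,RT}. So $G$ has $SU$-rank $n$. The projection to $H_j$ of a definable pseudosoluble subgroup $P$ is definable in the $j$-th field, and thus has $SU$-rank at most $\frac12(\delta_j+r_j)$. Hence $P$ has $SU$-rank at most $f(n)$.
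\end{proof}

Finite $SU$-rank is an integer dimension with strong fibration, and groups in simple theories are \Mc\ (see \cite{Wa}). So (3) shows that both (1) and (2) are optimal.

\begin{cor}\label{small}
Let $G$ be a pseudofinite group of integer dimension $n$ with strong fibration.
\begin{enumerate}
\item If $n\le2$, the radical of $G$ is wide. If moreover $G$ is \Mc, it has an $\emptyset$-definable wide soluble normal subgroup.
\item If $n\in\{3,4\}$, either the radical $R$ is wide, or $\dim(R)=n-3$ and $G/R$ has a wide definable normal subgroup which is an ultraproduct of direct products of groups $\mathrm{PSL}_2(q)$.
\end{enumerate}
\end{cor}
\begin{proof}
The only Lie type with $\delta\le4$ is $A_1$, where $\delta=3$. Apply Theorem~\ref{structure} and Fact~\ref{hk}.
\end{proof}

\begin{remark}
Integrality cannot be dropped. Give an infinite ultraproduct of alternating groups its real-valued coarse pseudofinite dimension, normalised to $1$. A soluble subgroup of $\mathrm{Sym}(m)$ has order at most $24^{(m-1)/3}$ by \cite{Di}, so all pseudosoluble subgroups have dimension $0$.
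\end{remark}

To remove \Mc\ from Theorem~\ref{main}(2), it would suffice to show that a pseudosoluble group of finite integer dimension has a wide definable soluble subgroup. We have not been able to prove or refute this. We can at least bound the Fitting height when the dimension is \emph{definable}, meaning that in any definable family the members of a given dimension form a definable subfamily. In the last proposition definability refers to the ambient structure.

\begin{proposition}\label{fitting}
Suppose the ambient structure is an ultraproduct of finite structures, and the dimension is definable. Then a definable pseudosoluble group $H$ of dimension $n<\infty$ has a wide definable subgroup which is an ultraproduct of finite soluble groups of Fitting height at most $2n$.
\end{proposition}
\begin{proof}
Every finite soluble group $L$ has three elements with nilpotent common centraliser. Indeed, $L/F(L)$ acts faithfully and completely reducibly on $F(L)/\Phi(L)$, by a theorem of Gasch\"utz. Seress \cite{Se} showed that a finite irreducible soluble linear group has three vectors with trivial common stabiliser. Summing these over the irreducible summands and lifting, we get three elements whose centraliser lies in $F(L)$.

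We use induction on $n$, taking the trivial subgroup if $n=0$. For $n>0$, let $Z$ be the definable normal subgroup of elements of $H$ with negligible conjugacy class. If $\dim(Z)>0$, put $A=Z$. Otherwise choose $a\notin Z$ whose conjugates commute modulo $Z$, and let $A/Z$ be the centre of the centraliser of $a^HZ/Z$ in $H/Z$. Then $A$ contains $a^H$.

In both cases $A$ is a definable normal subgroup of positive dimension, and $A/Z$ is abelian. By induction, $H/A$ has a wide definable subgroup $H_1/A$ whose finite factors have Fitting height at most $2n-2$. Choose three elements of $Z$ whose centraliser in $Z$ is an ultraproduct of nilpotent groups. Their conjugacy classes are negligible, so their centraliser in $H_1$ is wide. Its finite factors have Fitting height at most $2n$.
\end{proof}

\begin{remark}
The same proof would give a wide soluble subgroup if every finite $p$-group had a bounded number of elements whose common centraliser has bounded derived length. We do not know whether this is true.
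\end{remark}

\end{document}
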